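# UNIFORM RECTIFIABILITY AND LIMITS OF SLIDING QUASIMINIMAL SETS ALONG LIPSCHITZ RETRACTS

Claude

*Autonomous unpublished manuscript*

**Résumé.** Dès que les morceaux de bord admettent une rétraction lipschitzienne commune, les ensembles quasiminimaux glissants contiennent localement de grands morceaux de graphes lipschitziens, et leurs classes sont fermées pour la convergence de Hausdorff. Ceci supprime deux hypothèses techniques de G. David. On détermine, à une constante près, la taille optimale du terme d'erreur, et on construit un problème de Plateau glissant à données lipschitziennes qui n'a pas de solution.

**Abstract.** We prove that sliding quasiminimal sets are locally Ahlfors regular and contain big pieces of Lipschitz graphs, up to the boundary and in all dimensions. We also prove that each class of such sets is closed under Hausdorff limits. The only assumption on the boundary pieces is that they admit a common Lipschitz retraction. This removes the dimension condition from G. David's theorem on uniform rectifiability, and the smoothness condition from his theorem on limits. Both results hold for $h\le cM^{1-d}$, where $M$ and $h$ are the quasiminimality constants, and this range is optimal up to the value of $c$. Finally, we construct a sliding Plateau problem, within David's Lipschitz setting, that has no solution.

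**AMS classification.** 49Q20, 28A75.

**Key words.** Quasiminimal sets, Sliding boundary condition, Uniform rectifiability, Hausdorff limits, Plateau problem.

## CONTENTS

PART I: INTRODUCTION AND DEFINITIONS
- 1\. Introduction
- 2\. The retraction assumption
- 3\. How to make a deformation slide

PART II: AHLFORS REGULARITY AND UNIFORM RECTIFIABILITY
- 4\. Local Ahlfors regularity
- 5\. Stable projections and big pieces of Lipschitz graphs

PART III: LIMITS
- 6\. The statement, rectifiability, and lower semicontinuity
- 7\. The limit is quasiminimal

PART IV: TWO COUNTEREXAMPLES
- 8\. Thin tubes and the range of $h$
- 9\. A sliding Plateau problem with no solution
- 10\. What remains open

## FREQUENTLY USED NOTATION

- $B(x,r)$ is an open ball. When the center $x$ is fixed, $\mathcal A(a,b)=B(x,b)\setminus B(x,a)$.
- $X^t=\{y\,;\,\operatorname{dist}(y,X)\le t\}$.
- $\mathcal H^d$ is Hausdorff measure, and $\omega_d$ is the measure of the unit ball of $\mathbb R^d$.
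- $E^*$ is the support of $\mathcal H^d|_E$ in $U$, so $\mathcal H^d(E\setminus E^*)=0$. The set $E$ is *coral* if $E=E^*$.
- $\Lambda$, $\rho$, $\Pi$ come from Definition 2.1. *Admissible* and *small* balls are defined at the start of Section 3.
- $C$, $c$, $c_i$ denote positive constants that depend only on $n$ and $\Lambda$. The constant $C_M$ may also depend on $M$.

# PART I: INTRODUCTION AND DEFINITIONS

## 1. Introduction

This paper concerns the behavior of quasiminimal sets near a boundary along which they are free to slide. The theory was set up by G. David in [D3], with the following Plateau problem in mind. One starts from a surface $E_0$ attached to a curve $\Gamma$, deforms it continuously while the points that start on $\Gamma$ remain on $\Gamma$, and tries to minimize the measure of the final image. The standard approach to such problems has two steps: uniform regularity estimates for quasiminimal sets, and a theorem on their limits. David carried out both, each under a technical restriction that he asked to remove. We remove both restrictions here.

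Fix integers $1\le d<n$, an open set $U\subset\mathbb R^n$, and finitely many relatively closed sets $L_j\subset U$, the boundary pieces. If our sets are confined to a closed domain $\Omega$, then $\Omega$ counts as one of the pieces. The sets $E$ that we consider are closed in $U$, with locally finite $\mathcal H^d$-measure.

**Definition 1.1.** *A sliding deformation of $E$ in a closed ball $B$ is a family of maps $\varphi_t:E\to\mathbb R^n$, $0\le t\le1$, continuous in $(t,z)$, such that:*

- *$\varphi_0=\mathrm{id}$, and $\varphi_1$ is Lipschitz;*
- *$\varphi_t(E\cap L_j)\subset L_j$ for all $t$ and $j$;*
- *the set $\widehat W$, made of all the points $z$ and $\varphi_t(z)$ for which $\varphi_t(z)\ne z$, is contained in $B$ and relatively compact in $U$.*

*Given $M\ge1$, $\delta\in(0,+\infty]$ and $h\ge0$, we write $E\in GSAQ(U,M,\delta,h)$ if every sliding deformation of $E$ in a ball of radius $r<\delta$ satisfies*
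$$\mathcal H^d(W)\le M\,\mathcal H^d(\varphi_1(W))+hr^d,\qquad W=\{z\in E\,;\,\varphi_1(z)\ne z\}.\tag{1.2}$$

These are Definitions 1.3 and 2.3 of [D3], whose numbering we quote from the arXiv version.

Let us recall what is known. Away from the boundary, Almgren [A] proved rectifiability, David and Semmes [DS] proved uniform rectifiability with big pieces of Lipschitz graphs, and David [D1] proved stability under limits.

At the boundary, [D3] works under the *Lipschitz assumption*, which says that after a bilipschitz change of variables the $L_j$ are unions of faces of dyadic cubes. For $h$ small enough, it proves Ahlfors regularity, rectifiability, and the following two theorems.

- Theorems 6.1 and 9.81 of [D3] give big pieces of Lipschitz graphs under the dimension condition [D3, (6.2)]. This condition says that a piece which has a face of dimension $>d$ in the ball must contain all of $E^*$ there.
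- Theorem 10.8 of [D3] says that $GSAQ(U,M,\delta,h)$ is closed under limits of coral sets. It assumes [D3, (10.7)], a $C^1$ condition almost everywhere on the boundary faces of dimension $>d$, or a variant of it.

Labourie [L1] later proved Ahlfors regularity, rectifiability, and a limiting theorem for weak limits of quasiminimizing sequences. His boundary is a Lipschitz neighborhood retract which in addition is locally bilipschitz equivalent to a union of faces of cubes, and locally $C^1$-diffeomorphic to a cone.

We now describe our results. Part I introduces our only assumption on the boundary, the *retraction assumption*, which comes with a constant $\Lambda$. It is weaker than the Lipschitz assumption. For a single piece, it just asks for a Lipschitz neighborhood retract. We assume that
$$h\le c_*M^{1-d},\tag{1.3}$$
where $c_*>0$ depends only on $n$ and $\Lambda$.

In Part II we show that, for $x\in E^*$ and $r$ below the natural scales,
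$$cM^{1-d}r^d\le\mathcal H^d(E\cap B(x,r))\le C_Mr^d,\tag{1.4}$$
and that $E\cap B(x,r)$ contains a big piece of a Lipschitz graph (Proposition 4.1 and Theorem 5.1). There is no condition on the dimension of the boundary.

The main step is Proposition 5.5, an elementary argument which shows that some coordinate projection of $E^*\cap \overline B(x,r)$ has a value that survives every perturbation of size $\gamma r$. We then apply Orponen's theorem [O] on sets with plenty of big projections. Labourie [L2] used Orponen's theorem in the same way for brittle fractures, where he obtained the projections by other means. Our intermediate nondegeneracy property, Lemma 5.3, is close to the topological conditions of David [D2] and Villa [V]. Their route to uniform rectifiability goes through [DS], and ours does not.

In Part III we prove that, under the same two assumptions, limits of coral sets of $GSAQ(U,M,\delta,h)$ lie in that class (Theorem 6.1). Squashing the sets $E_k$ onto the flat parts of their limit is a familiar device; see for instance Section 22 of [D3]. Here we do it *before* applying the deformation that is being tested, and we squash onto graphs that contain most of the limit. This makes the multiplicity of the deformation, and the smoothness of the boundary, irrelevant.

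Part IV shows where the results stop. Proposition 8.1 says that the conclusions fail for $h\ge CM^{1-d}$, even with no boundary, and that the lower bound in (1.4) has the right order. Next, one would like to complete Theorem 6.1 with an existence theorem. Existence is known for some two-dimensional problems with smooth data [F1, DL]. Theorem 9.1 shows that it is false under the Lipschitz assumption of [D3], whether the deformations are Lipschitz or merely continuous.

## 2. The retraction assumption

The next definition turns into an axiom the main property of the magnetic projections of [D3, Lemma 17.18].

**Definition 2.1.** *Let $\Lambda\ge1$, and let $\rho:U\to(0,+\infty)$ be $1$-Lipschitz, with $\rho\le\operatorname{dist}(\cdot,\mathbb R^n\setminus U)$. The retraction assumption holds, with constant $\Lambda$ and scale $\rho$, if there is a $\Lambda$-Lipschitz map $\Pi:\mathbb R^n\times[0,+\infty)\to\mathbb R^n$ such that $\Pi(y,0)=y$ for all $y$, and*
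$$\Pi(y,s)\in L_j\quad\text{whenever } y\in U\text{ and }\operatorname{dist}(y,L_j)\le s\le\rho(y)/\Lambda.\tag{2.2}$$

In particular, $|\Pi(y,s)-y|\le\Lambda s$.

It is enough to construct $\Pi$ on a subset of $\mathbb R^n\times[0,+\infty)$, provided that it is Lipschitz there and $|\Pi(y,s)-y|\le Cs$. Indeed, it stays Lipschitz when we add the values $\Pi(y,0)=y$, and then Kirszbraun's theorem extends it. We may also enlarge $\Lambda$ freely.

**Proposition 2.3.** *The retraction assumption holds in each of the following cases.*

*(a) The Lipschitz assumption of [D3] holds. That is, some $\Lambda_0$-bilipschitz map $\Psi$ sends $U$ onto a ball $B_0$, and each $L_j$ onto the trace on $B_0$ of a union of faces of a fixed cubical grid of mesh $\ell$. Here $\rho=\min(2\ell,\operatorname{dist}(\cdot,\mathbb R^n\setminus U))$, and $\Lambda$ depends only on $n$ and $\Lambda_0$.*

*(b) There is a single piece $L$, and a Lipschitz retraction $R$ from an open neighborhood $O\subset U$ of $L$ onto $L$.*

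*(c) $U=\mathbb R^n$, and there are $a,A>0$ with the following property. For each nonempty set $I$ of indices, set $m_I=\max_{j\in I}\operatorname{dist}(\cdot,L_j)$. Then there is a Lipschitz map $R_I:\{m_I\le a\}\to\bigcap_{j\in I}L_j$ such that $|R_I(y)-y|\le A\,m_I(y)$. Here $\rho$ is constant.*

Condition (c) is also necessary when $U=\mathbb R^n$ and $\rho$ is constant, since one can take $R_I(y)=\Pi(y,m_I(y))$. It holds for every finite family of compact polyhedra, and for their images under a bilipschitz map of $\mathbb R^n$.

*Proof.* (a) For $0\le s\le\ell/4$, define $\theta_s:\mathbb R\to\mathbb R$ as follows. It sends each $[k\ell-s,k\ell+s]$ to $k\ell$, it is the identity where $\operatorname{dist}(t,\ell\mathbb Z)\ge2s$, and it is affine on the remaining intervals. Let $\Theta_s$ apply $\theta_s$ to each coordinate. Then $\Theta_s(y)$ is Lipschitz in $(y,s)$, and it lies in every face $F$ of the grid such that $\operatorname{dist}(y,F)\le s$. Since $\operatorname{dist}(\Psi(y),\partial B_0)\ge\rho(y)/\Lambda_0$, we may set $\Pi(y,s)=\Psi^{-1}(\Theta_{\Lambda_0s}(\Psi(y)))$ for $s\le\rho(y)/(8n\Lambda_0^2)$.

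(b) Take
$$\rho(y)=\tfrac12\min\big(1,\ \operatorname{dist}(y,\mathbb R^n\setminus U),\ \operatorname{dist}(y,L)+\operatorname{dist}(y,\mathbb R^n\setminus O)\big).$$
When $\operatorname{dist}(y,L)\le s\le\rho(y)$, the point $y$ lies in $O$, and we set $\Pi(y,s)=R(y)$.

(c) In this part the constants depend on all the data. Set $D_I=\{(y,s)\,;\,m_I(y)\le s\}$, so that $D_I\cap D_J=D_{I\cup J}$. We argue by descending induction on $k$. Suppose that $G$ is Lipschitz, $G(y,0)=y$, and $G(y,s)\in\bigcap_{j\in I}L_j$ whenever $|I|>k$, $(y,s)\in D_I$ and $s$ is small. We can start with $G(y,s)=y$.

Choose $b>0$ small. For $s\le3b$, set $G'=R_I\circ G$ on $D_I$ when $|I|=k$, and $G'=G$ on $D_I$ when $|I|>k$. These definitions agree on overlaps, because $R_I$ fixes $\bigcap_{j\in I}L_j$. Also $|G'(y,s)-y|\le Cs$.

To see that $G'$ is Lipschitz for $s\le b$, take $p=(y,s)\in D_I$ and $p'\in D_J$. If $|p-p'|\le b$, compare both values with the value at $(y,s+2|p-p'|)\in D_I\cap D_J$. Otherwise use $|G'(y,s)-y|\le Cs$. Now extend $G'$ and continue. When we reach $k=1$, we get $\Pi$. $\square$

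**Remark 2.4.** It would not be enough to ask that each piece be a retract. Let $E=\{0\le x_1\le1,\ 0\le x_2\le x_1^2\}\times\{0\}\subset\mathbb R^3$, with its three sides as boundary pieces. By a degree argument, the projection of any $\varphi_1(E)$ to the plane contains $E$. So $E\in GSAQ(\mathbb R^3,1,+\infty,0)$, although its density at the origin is $0$.

## 3. How to make a deformation slide

From now until the end of Section 7, the retraction assumption and (1.3) hold, and $E\in GSAQ(U,M,\delta,h)$ unless we say otherwise. We shall decrease $c_*\le1$ three times. No other constant depends on it.

Set $\kappa=(100\Lambda)^{-1}$. A ball $B(x,r)$, with $x\in U$, is

- *admissible* if $r\le\rho(x)/2$ and $r<\delta$;
- *small* if $r\le\kappa\min(\rho(x),\delta)$.

If $B(x,r)$ is admissible and $y\in B(x,r)$, then $B(y,\kappa r)$ is small. In case (a) of Proposition 2.3, the balls allowed in Theorems 6.1 and 9.81 of [D3] are admissible.

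**Lemma 3.1.** *Let $B=B(x,r)$ be small. Let $u:E\to\mathbb R^n$ and $\sigma:E\to[0,3r]$ be Lipschitz, with $u(z)=z$ and $\sigma(z)=0$ on $E\setminus B$, and $u(E\cap B)\subset B(x,3r)$. Suppose that*
$$\operatorname{dist}(y,L_j)\le\sigma(z)\quad\text{when } z\in E\cap L_j\text{ and }y\in[z,u(z)].\tag{3.2}$$
*Then $f(z)=\Pi(u(z),\sigma(z))$ satisfies*
$$\mathcal H^d(E\cap B)\le2M\,\mathcal H^d(f(E\cap B))+Chr^d.\tag{3.3}$$

*Proof.* Set $\varphi_t(z)=\Pi(z,2t\sigma(z))$ for $t\le\frac12$, and $\varphi_t(z)=\Pi\big(z+(2t-1)(u(z)-z),\sigma(z)\big)$ for $t\ge\frac12$. Since $\rho\ge3\Lambda r$ on $B(x,3r)$, (2.2) and (3.2) show that this is a sliding deformation in $\overline B(x,6\Lambda r)$. It ends at $f$, and $W\subset E\cap B$. Since $E\cap B\subset W\cup f(E\cap B)$, (3.3) follows from (1.2). $\square$

Condition (3.2) holds in particular if $|u(z)-z|\le\sigma(z)$. The next lemma uses this to eliminate the boundary from the comparison arguments.

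**Lemma 3.4.** *Let $B(x,r)$ be small, and let $b,s>0$ satisfy $b+2s\le r$. Let $\varphi:\mathbb R^n\to\mathbb R^n$ be Lipschitz, with $|\varphi-\mathrm{id}|\le s$ and $\varphi=\mathrm{id}$ outside $B(x,b)$. Then*
$$\mathcal H^d(E\cap B(x,b))\le CM\,\mathcal H^d(F)+Chr^d,\tag{3.5}$$
*where $F=\varphi(E\cap B(x,b+2s))$. If $\mathcal H^d(\varphi(E)\cap\mathcal A(a,a'))=0$ for some $0<a<a'\le b$, then (3.5) even holds with $F$ replaced by $F\setminus B(x,a')$.*

*Proof.* Set $\sigma_1(y)=\min\big(s,(b+2s-|y-x|)_+\big)$. For the first assertion take $\omega=0$. For the second, let $\omega:\mathbb R^n\to[0,1]$ be Lipschitz, equal to $1$ on $B(x,a)$ and to $0$ outside $B(x,a')$. With $y=\varphi(z)$, set
$$u(z)=y+\omega(y)(x-y),\qquad\sigma(z)=\sigma_1(y)+b\,\omega(y).$$
If $\varphi(z)\ne z$, then $\sigma_1(y)=s$. Hence $|u(z)-z|\le\sigma(z)$, and Lemma 3.1 applies in $B(x,b+2s)$.

We have $f=R\circ\varphi$, where $R(y)=\Pi\big(y+\omega(y)(x-y),\sigma_1(y)+b\,\omega(y)\big)$. The map $R$ is Lipschitz, and it is $2\Lambda$-Lipschitz on $\{\omega=0\}$. In the second case it is constant on $B(x,a)$, and it sends the null set $\varphi(E)\cap\mathcal A(a,a')$ to a null set. So (3.5) follows from (3.3). $\square$

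We also need Federer–Fleming projections. A *grid of size $s$* is a standard grid of closed cubes of diameter $s$. We denote its $d$-skeleton by $\mathcal S_d$.

**Lemma 3.6.** *Let $Y$ be compact, with $\mathcal H^d(Y)<+\infty$, and let $Z$ be a finite union of cubes of a grid of size $s$. There is a Lipschitz map $\varphi:\mathbb R^n\to\mathbb R^n$, equal to the identity outside $\operatorname{int}Z$, such that for every cube $Q$ of the grid*
$$\varphi(Q)\subset Q,\qquad\mathcal H^d(\varphi(Y\cap Q))\le C\,\mathcal H^d(Y\cap Q),$$
*and $\varphi(Y)\cap\operatorname{int}Z\subset\mathcal S_d$. If $\mathcal H^d(Y\cap Z)\le c_0s^d$, we can also arrange that $\mathcal H^d(\varphi(Y)\cap\operatorname{int}Z)=0$.*

This is the standard construction; see [DS, Proposition 3.1] and [D3, Lemma 4.3], where $Z$ is a cube. We recall it to show that the shape of $Z$ plays no role.

For $l=n,\dots,d+1$, consider each $l$-face $F$ whose relative interior lies in $\operatorname{int}Z$. Project it radially onto $\partial F$, from a point $\xi$ of its middle half that misses the current image of $Y$. Modify the map near $\xi$, and extend it so that it is Lipschitz and preserves all faces. Near $y$, this multiplies $\mathcal H^d$ by at most $C(s/|y-\xi|)^d$, whose average in $\xi$ is bounded because $l>d$. So one $\xi$ works for the current images of all the sets $Y\cap Q$ with $Q\supset F$. If $\mathcal H^d(Y\cap Z)\le c_0s^d$, no $d$-face inside $\operatorname{int}Z$ is filled at the end, and we project once more.

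# PART II: AHLFORS REGULARITY AND UNIFORM RECTIFIABILITY

## 4. Local Ahlfors regularity

**Proposition 4.1.** *For every admissible ball,*
$$\mathcal H^d(E\cap B(x,r))\le CM^{n-d+1}r^d.\tag{4.2}$$
*If in addition $x\in E^*$, then*
$$\mathcal H^d(E\cap B(x,r))\ge c_2M^{1-d}r^d.\tag{4.3}$$

*Proof.* Let $B(x,r)$ be small, and set $m(t)=\mathcal H^d(E\cap B(x,t))$. By covering and inclusion, it is enough to prove (4.2) for $m(r/2)$ and (4.3) for $m(r)$.

We start with the upper bound. Let $r/2\le t_1<t_2\le r$, let $N$ be an integer, and set $s=(t_2-t_1)/(5N)$. Choose $t$ such that $[t-s,t+4s]\subset[t_1,t_2]$ and $m(t+4s)-m(t-s)\le m(t_2)/N$. Apply Lemma 3.6 to $Y=E\cap\overline B(x,t+3s)$ and to the union $Z$ of the cubes of size $s$ that meet $B(x,t)$.

At most $C(r/s)^n$ cubes are contained in $B(x,t)$, and each contributes at most $Cs^d$ to $\mathcal H^d(\varphi(Y))$. The other cubes do not meet $B(x,t-s)$, and together they contribute at most $Cm(t_2)/N$. Lemma 3.4, with $b=t+s$, yields
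$$m(t_1)\le\frac{CM}N\,m(t_2)+CM\Big(\frac{Nr}{t_2-t_1}\Big)^{n-d}r^d.$$
Choose $N$ comparable to $M$, so that the first coefficient is at most $4^{-n}$. With $t_i=(1-2^{-i-1})r$ we get
$$m(t_i)\le4^{-n}m(t_{i+1})+CM^{n-d+1}2^{in}r^d.$$
Since $m(r)<+\infty$, iteration gives $m(r/2)\le CM^{n-d+1}r^d$.

For the lower bound, set $\theta(r)=r^{-d}m(r)$. We claim that, for a suitable $c_1$,
$$\theta(r)\le c_1M^{1-d}\quad\text{implies}\quad\theta(r/2)\le\tfrac12\theta(r)+Ch.\tag{4.4}$$
Let $N$ be an integer comparable to $M$, and set $s=r/(20N)$. Choose $D=\mathcal A(t,t+10s)\subset\mathcal A(r/2,r)$ such that $\mathcal H^d(E\cap D)\le m(r)/N$. Then
$$\mathcal H^d(E\cap D)\le20^dc_1(N/M)^{d-1}s^d\le c_0s^d,$$
provided that $c_1$ is chosen small after the ratio $N/M$ is bounded.

Let $Z\subset\mathcal A(t+2s,t+5s)$ be the union of the cubes of size $s$ that meet $\mathcal A(t+3s,t+4s)$. Apply the last part of Lemma 3.6 with $Y=E\cap\overline B(x,r)$. Then $\varphi(E)\cap\mathcal A(t+3s,t+4s)$ is null, so the second part of Lemma 3.4 applies, with $a=t+3s$, $a'=t+4s$ and $b=t+5s$.

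The points of $F\setminus B(x,a')$ come from $E\cap\mathcal A(t+3s,t+7s)$, which is covered by cubes contained in $D$. Hence $m(r/2)\le CM\,m(r)/N+Chr^d$. We take $N=\lceil2^{d+1}CM\rceil$, and (4.4) follows.

If $c_*$ is small, (4.4) and (1.3) show that $\theta(r)\le c_1M^{1-d}$ implies $\theta(2^{-i}r)\le c_1M^{1-d}$ for all $i$. Then $\limsup_{t\to0}\theta(t)\le2^dc_1$. But $\limsup_{t\to0}\theta(t)\ge2^{-d}\omega_d$ at almost every point of $E$ [Ma, Theorem 6.2], and we may take $c_1<4^{-d}\omega_d$. So, for almost every $x\in E$, we have $\theta(r)>c_1M^{1-d}$ for all small balls $B(x,r)$.

For a general $x\in E^*$, apply this to $B(x',r/2)$, where $x'\in B(x,r/2)$ is such a point. $\square$

## 5. Stable projections and big pieces of Lipschitz graphs

An *$A$-Lipschitz graph* is the graph of an $A$-Lipschitz map from a $d$-plane to its orthogonal complement.

**Theorem 5.1.** *Suppose that the retraction assumption and (1.3) hold, and let $E\in GSAQ(U,M,\delta,h)$. There are $A\geq 0$ and $\theta>0$, which depend only on $n$, $\Lambda$ and $M$, with the following property. For every admissible ball $B(x,r)$ centered on $E^*$, some $A$-Lipschitz graph $\Gamma$ satisfies*
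$$\mathcal H^d(E\cap\Gamma\cap B(x,r))\ge\theta r^d.\tag{5.2}$$
*In particular $E^*$ is locally uniformly rectifiable, and $E$ is rectifiable.*

The first step says that $E^*$ cannot be destroyed by moving its points slightly. The maps considered here ignore the boundary.

**Lemma 5.3.** *There is $\eta=\eta(n,\Lambda,M)>0$ such that, if $B(x,r)$ is small and $x\in E^*$, no Lipschitz map $\psi:\mathbb R^n\to\mathbb R^n$ satisfies*
$$|\psi-\mathrm{id}|\le\eta r\quad\text{and}\quad\mathcal H^d\big(\psi(E^*\cap\overline B(x,r))\big)=0.\tag{5.4}$$

*Proof.* Suppose that (5.4) holds with $\eta\le1/100$, and set $s=\eta r$. By averaging and (4.2), there is $t\in[r/4,r/2]$ such that $D=\mathcal A(t-10s,t+10s)$ satisfies $\mathcal H^d(E\cap D)\le C_M\eta r^d$.

Let $\chi:\mathbb R^n\to[0,1]$ be Lipschitz, equal to $1$ on $B(x,t)$ and to $0$ outside $B(x,t+s)$. Set $v=\mathrm{id}+\chi(\psi-\mathrm{id})$, $T=E^*\cap\mathcal A(t,t+s)$, and $Y=v(E\cap\overline B(x,r))$. Up to a null set, $Y$ is contained in $v(T)\cup(E\setminus B(x,t+s))$.

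Call a cube of size $s$ *wild* if it meets $v(T)$. Each wild cube $Q$ lies within $s$ of a point $z_Q\in T$. The balls $B(z_Q,s)$ are contained in $D$ and have bounded overlap. So (4.3) gives
$$\sum_{Q\text{ wild}}s^d\le C_M\,\mathcal H^d(E\cap D).$$

Let $Z\subset\mathcal A(t-3s,t+4s)$ be the union of the wild cubes and of the cubes that touch them. Let $\varphi_0$ be given by Lemma 3.6 for $Y$ and $Z$. We estimate the measure of $F=\varphi_0(v(E\cap B(x,t+8s)))$ in three parts.

- A wild cube $Q$ lies in $\operatorname{int}Z$. So $\varphi_0(Y\cap Q)\subset Q\cap\mathcal S_d$, which has measure at most $Cs^d$.
- For another cube $Q\subset Z$, we have $\mathcal H^d(\varphi_0(Y\cap Q))\le C\mathcal H^d(Y\cap Q)\le C\mathcal H^d(E\cap Q)$, and $Q\subset D$.
- Outside $Z$, the map $\varphi_0$ is the identity, and $F$ is contained in $E\cap D$ up to a null set.

Thus $\mathcal H^d(F)\le C_M\eta r^d$. The map $\varphi_0\circ v$ moves points by at most $2s$, and it is the identity outside $B(x,t+4s)$. By (4.3) and Lemma 3.4,
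$$c_2M^{1-d}(r/4)^d\le C_M\eta r^d+Chr^d.$$
This is false if $c_*$ is small in terms of $n$ and $\Lambda$, and $\eta$ is small in terms of $n$, $\Lambda$ and $M$. $\square$

Fix any orthonormal coordinates. For $I\subset\{1,\dots,n\}$, let $\pi_I$ be the orthogonal projection onto the coordinate space $\mathbb R^I\subset\mathbb R^n$.

**Proposition 5.5.** *There is $\gamma=\gamma(n,\Lambda,M)>0$ such that the following holds. Let $B(x,r)$ be small, with $x\in E^*$, and set $K=E^*\cap\overline B(x,r)$. Then there are a set $I$ with $d$ elements and a point $p\in\mathbb R^I$ such that*
$$p\in g(K)\ \text{ for every Lipschitz map } g:K\to\mathbb R^I\text{ with }|g-\pi_I|\le\gamma r.\tag{5.6}$$

*Proof.* Set $s=\eta r/\sqrt n$, and let $\alpha\in(0,1/10)$. By Proposition 4.1, we can cover $K$ with at most $C_M\alpha^{-d}$ balls of radius $\alpha s$.

Choose $a\in[0,s]^n$ uniformly at random. For a given point $z$, the probability that $\operatorname{dist}(z_i,a_i+s\mathbb Z)\le2\alpha s$ for at least $d+1$ indices $i$ is at most $2^n(4\alpha)^{d+1}$. Apply this to the centers of our balls, and choose $\alpha=\alpha(n,\Lambda,M)$ so small that the sum of the probabilities is less than $1$. After a translation of the coordinates, we get that
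$$\text{no point of $K$ has more than $d$ coordinates within $\alpha s$ of $s\mathbb Z$.}\tag{5.7}$$

Define $\gamma$ by $\gamma r=\alpha s/2$, and suppose that the proposition fails. Then, for every $I$ with $d$ elements and every $p\in s\mathbb Z^I$, there is a Lipschitz map $g_{I,p}:K\to\mathbb R^I$ that omits $p$ and satisfies $|g_{I,p}-\pi_I|\le\alpha s/2$.

Let $\chi_{I,p}:\mathbb R^n\to[0,1]$ be Lipschitz, equal to $1$ where $|\pi_Iz-p|_\infty\le\alpha s/2$, and to $0$ where $|\pi_Iz-p|_\infty\ge\alpha s$. Only finitely many of these functions are nonzero on $K$. By (5.7), at most one is nonzero at any given point of $K$. Set
$$\Phi(z)=z+\sum_{I,p}\chi_{I,p}(z)\big(g_{I,p}(z)-\pi_Iz\big),\qquad z\in K.$$
Then $\Phi$ is Lipschitz, and $|\Phi-\mathrm{id}|\le\alpha s/2$.

Suppose that $\pi_I\Phi(z)=p$ for some $z\in K$ and some pair $(I,p)$ as above. Then $|\pi_Iz-p|\le\alpha s/2$, so $\chi_{I,p}(z)=1$ and $\pi_I\Phi(z)=g_{I,p}(z)\ne p$, a contradiction. Hence each point of $\Phi(K)$ has at most $d-1$ coordinates in $s\mathbb Z$. By compactness, there is $\beta\in(0,s/2)$ such that each point of $\Phi(K)$ has at most $d-1$ coordinates within $\beta$ of $s\mathbb Z$.

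Let $\vartheta:\mathbb R\to\mathbb R$ fix $s\mathbb Z$, send each $[ks+\beta,(k+1)s-\beta]$ to its midpoint, and be affine on the remaining intervals. Let $\Theta$ apply $\vartheta$ to each coordinate, and set $\psi=\Theta\circ\Phi$.

Every point of $\psi(K)$ has at least $n-d+1$ coordinates in $s(\mathbb Z+\frac12)$. So $\psi(K)$ lies in a countable union of $(d-1)$-planes. Moreover $|\psi-\mathrm{id}|\le\sqrt n\,s=\eta r$ on $K$. We extend $\psi-\mathrm{id}$ to a Lipschitz map from $\mathbb R^n$ to $\overline B(0,\eta r)$, and this contradicts Lemma 5.3. $\square$

Let $\pi_V$ denote the orthogonal projection onto a vector $d$-plane $V$. Suppose that $\|\pi_V-\pi_I\|\le\gamma/2$, and let $w\in\mathbb R^I$ satisfy $|w|\le\gamma r/2$. Then (5.6) applies to $g(z)=\pi_Ix+\pi_I\pi_V(z-x)+w$. Letting $w$ vary, we see that $\pi_I\pi_V(K)$ contains a ball of radius $\gamma r/2$ in $\mathbb R^I$. Therefore
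$$\mathcal H^d(\pi_V(K))\ge\omega_d(\gamma r/2)^d\quad\text{whenever }\|\pi_V-\pi_I\|\le\gamma/2.\tag{5.8}$$

This is the hypothesis of the following theorem, which we quote from [O, Theorem 1.6].

**Theorem 5.9 (Orponen).** *Let $F\subset\mathbb R^n$ be closed, and let $C_0\ge1$. Suppose that for all $y\in F$ and $0<t<\operatorname{diam}F$:*

- *$C_0^{-1}t^d\le\mathcal H^d(F\cap B(y,t))\le C_0t^d$;*
- *there is a $d$-plane $V_0$ such that $\mathcal H^d(\pi_V(F\cap B(y,t)))\ge C_0^{-1}t^d$ whenever $\|\pi_V-\pi_{V_0}\|\le C_0^{-1}$.*

*Then there are $A$ and $\theta>0$, which depend only on $n$ and $C_0$, such that for all such $y$ and $t$ some $A$-Lipschitz graph $\Gamma$ satisfies $\mathcal H^d(F\cap\Gamma\cap B(y,t))\ge\theta t^d$.*

*Proof of Theorem 5.1.* It only remains to localize. Set $r_1=\kappa r$ and $t_i=2^{-i-2}r_1$. Define $F_0=\{x\}$ and $F_{i+1}=E^*\cap F_i^{t_i}$, and let $F$ be the closure of $\bigcup_iF_i$. Then
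$$E^*\cap B(x,r_1/4)\subset F\subset E^*\cap\overline B(x,r_1/2).$$

Given $y\in F$ and $0<t\le r_1$, choose $i$ such that $t/8<t_i\le t/4$. There is a point $y'\in F_i$ with $|y-y'|\le2t_i$, and then $E^*\cap\overline B(y',t_i)\subset F\cap B(y,t)$. The ball $B(y',t_i)$ is small. So Proposition 4.1 and (5.8) give both hypotheses of Theorem 5.9 for $F$, at all radii $t\le r_1$.

Let $P$ be a $d$-plane at distance $r_1$ from $x$. Then $F\cup P$ satisfies both hypotheses at all points and radii, with a constant $C_M$. Indeed, a ball centered on $P$, or centered on $F$ with radius at least $2r_1$, contains a disk of $P$ of comparable radius. We apply Theorem 5.9 to $F\cup P$ in $B(x,r_1/4)$, which does not meet $P$, and we get (5.2).

Finally, at almost every point of the purely unrectifiable part of $E$, the rectifiable part has density $0$ [Ma, Theorem 6.2]. This is incompatible with (5.2), so $E$ is rectifiable. $\square$

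# PART III: LIMITS

## 6. The statement, rectifiability, and lower semicontinuity

We use local Hausdorff convergence in $U$. Thus $E_k\to E$ means that every point of $E$ is a limit of points $z_k\in E_k$, and that $E$ contains every cluster point in $U$ of any sequence $z_k\in E_k$.

**Theorem 6.1.** *Suppose that the retraction assumption and (1.3) hold. Let $E_k\in GSAQ(U,M,\delta,h)$ be coral sets that converge to $E$. Then $E$ is coral,*
$$\mathcal H^d(E\cap V)\le\liminf_{k\to+\infty}\mathcal H^d(E_k\cap V)\quad\text{for every open set }V\subset U,\tag{6.2}$$
*and $E\in GSAQ(U,M,\delta,h)$, with the same constants.*

We prove the first two assertions in this section, and the last one in Section 7.

Set $\mu_k=\mathcal H^d|_{E_k}$. By (4.2), every subsequence has a further subsequence along which $\mu_k$ converges weakly. So we may assume that $\mu_k\rightharpoonup\mu$. It is enough, for (6.2), to show that $\mu\ge\mathcal H^d|_E$.

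The measure $\mu$ vanishes on $U\setminus E$. By Proposition 4.1, $C_M^{-1}r^d\le\mu(B(x,r))\le C_Mr^d$ for all small balls centered on $E$. By [Ma, Theorem 6.9],
$$C_M^{-1}\mathcal H^d|_E\le\mu\le C_M\mathcal H^d|_E.\tag{6.3}$$
Thus $E$ is coral and locally Ahlfors regular.

Next we check that $E$ is rectifiable. Let $B(x,r)$ be small, with $x\in E$, and choose $x_k\in E_k$ tending to $x$. Theorem 5.1 gives graphs $\Gamma_k$ for $E_k$ in $B(x_k,r/2)$. A subsequence converges to an $A$-Lipschitz graph $\Gamma$, and $\mu(\Gamma\cap B(x,r))\ge\theta(r/2)^d$. By (6.3), $E$ has big pieces of Lipschitz graphs, and it is rectifiable as before.

**Lemma 6.4.** *We have $\mu\ge\mathcal H^d|_E$.*

*Proof.* We push away from a hole in the projection, as in [D3, Lemma 9.14] and [F2].

For almost every $x\in E$, there is a $d$-plane $P$ through $x$ such that the blow-ups of $\mathcal H^d|_E$ at $x$ converge to $\mathcal H^d|_P$. The same holds for the blow-ups of $\mathcal H^d|_{E\cap L_j}$, for each $j$ such that $x\in L_j$. See [Ma, Theorem 6.2 and Chapter 16]. Fix such a point, and let $\pi$ be the orthogonal projection onto $P$.

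Let $\varepsilon\in(0,1/10)$, and write $s=\varepsilon r$ and $T=\overline{\mathcal A(r-s,r+2s)}$. For all $r$ small enough, the following properties hold:

- the ball $B(x,2r)$ is small, and it meets only those $L_j$ that contain $x$;
- $P\cap B(x,2r)\subset L_j^s$ for those $j$;
- $E\cap\overline B(x,2r)\subset P^{s/2}$, because of Ahlfors regularity;
- $\mathcal H^d(E\cap T)\le C\varepsilon r^d$.

Fix such an $r$. For $k$ large, we then have $E_k\cap\overline B(x,2r)\subset P^s$, $\mu_k(T)\le C_M\varepsilon r^d$, and $\mu_k(B(x,r))\ge c_2M^{1-d}(r/2)^d$. We claim that
$$\pi(E_k\cap B(x,r))\supset D:=P\cap B(x,r-s).\tag{6.5}$$

Suppose that some $\xi\in D$ is missed. A point $z\in P^s$ with $\pi(z)\in D$ lies in $B(x,r)$. So $\xi$ also misses the compact set $Y=\pi(E_k\cap\overline B(x,2r))$. Let $g:P\to P$ be a Lipschitz map such that $g=\mathrm{id}$ outside $D$, $g(D)\subset\overline D$, and $g$ coincides on $Y\cap D$ with the radial projection from $\xi$ onto the $(d-1)$-sphere $\partial D$.

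For $i=1,2$, let $\chi_i:\mathbb R^n\to[0,1]$ be $s^{-1}$-Lipschitz, equal to $1$ on $B(x,r+(i-1)s)$ and to $0$ outside $B(x,r+is)$. Set
$$u(z)=z+\chi_1(z)\big(g(\pi z)-z\big),\qquad\sigma(z)=2s\,\chi_2(z).$$
If $z\in E_k$ and $u(z)\ne z$, then $\sigma(z)=2s$, and the segment $[z,u(z)]$ lies within $s$ of $P\cap B(x,2r)$. So (3.2) holds, and Lemma 3.1 applies to $E_k$ in $B(x,r+2s)$.

Let $z\in E_k\cap B(x,r+2s)$. If $\pi z\in D$, then $f(z)$ lies in the null set $\Pi(\partial D\times\{2s\})$. Otherwise $z\in T$ and $g(\pi z)=\pi z$. On this second set $f$ is $C$-Lipschitz, because $|\pi z-z|\le s$. So (3.3) gives
$$c_2M^{1-d}(r/2)^d\le C_M\varepsilon r^d+Chr^d.$$
This is false if $c_*$ is small in terms of $n$ and $\Lambda$, and $\varepsilon$ is small enough. So (6.5) holds.

Consequently $\mu(\overline B(x,r))\ge\omega_d(1-\varepsilon)^dr^d$ for all $r$ small enough. Since $\varepsilon$ is arbitrarily small, the lower derivative of $\mu$ with respect to $\mathcal H^d|_E$ is at least $1$ almost everywhere. The lemma follows. $\square$

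## 7. The limit is quasiminimal

Let $\{\varphi_t\}$ be a sliding deformation of $E$ in $\overline B(x_0,r_0)$, with $r_0<\delta$. We want to prove (1.2), and we may assume that $W\neq\emptyset$.

Let $H\subset U$ be the compact closure of $\widehat W$, and fix $a>0$ such that $H^{2a}\subset U$. We extend $w_t=\varphi_t-\mathrm{id}$ from $E\cap H^{2a}$ to $\mathbb R^n$, in such a way that $w_0=0$, $w_1$ is Lipschitz, and $w_t(z)$ is continuous in $(t,z)$. To do this, extend $w_1$ first and then use Tietze's theorem. Set $f=\mathrm{id}+w_1$. We denote by $C_f$ constants that depend only on $n$, $\Lambda$, $M$ and $\operatorname{Lip}(w_1)$.

Fix $\varepsilon>0$.

**Step 1. A retraction that changes little.** For $\tau>0$, set
$$Z_\tau=\{y\,;\,0<\operatorname{dist}(y,L_j)<8\tau\text{ for some }j\},\qquad W_\tau=\{z\in W\,;\,|w_1(z)|\ge20\Lambda\tau\}.$$
As $\tau$ decreases to $0$, the sets $Z_\tau$ and $W\setminus W_\tau$ decrease to $\emptyset$. Choose $\tau\le\varepsilon$ so small that $20\Lambda\tau<\min(a,\delta-r_0,\min_{H^a}\rho)$, and
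$$\mathcal H^d(f(W)\cap Z_\tau)\le\varepsilon,\qquad\mathcal H^d(W\setminus W_\tau)\le\varepsilon.\tag{7.1}$$

Set $\zeta(t)=\min(t,(8\tau-t)_+)$, and then
$$\bar\sigma(y)=\max_j\zeta(\operatorname{dist}(y,L_j)),\qquad R(y)=\Pi(y,\bar\sigma(y)).$$
Thus $\bar\sigma\le4\tau$, and $\bar\sigma(y)\ge\operatorname{dist}(y,L_j)$ whenever this distance is at most $4\tau$. The map $R$ is $2\Lambda$-Lipschitz, and it is the identity outside $Z_\tau$. By (7.1),
$$\mathcal H^d(R(f(W)))\le\mathcal H^d(f(W))+C\varepsilon.\tag{7.2}$$

Finally, choose $\beta\in(0,\tau)$ such that $|w_t(y)-w_t(y')|\le\tau$ for all $t$, when $y,y'\in H^{2a}$ and $|y-y'|\le2\beta$.

**Step 2. We squash a neighborhood of most of $W$.** Since $E$ is rectifiable, there are finitely many disjoint compact sets $K_i\subset W_\tau$, each contained in a $1$-Lipschitz graph $\Gamma_i$, whose union $K$ satisfies
$$\mathcal H^d(W\setminus K)\le2\varepsilon.\tag{7.3}$$
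Let $q_i$ be the projection onto $\Gamma_i$ in the direction orthogonal to its base plane. It is $2$-Lipschitz, and $|q_i(z)-z|\le3\operatorname{dist}(z,K_i)$.

Let $\eta>0$ be so small that the sets $K_i^{3\eta}$ are disjoint. Set
$$p(z)=z+\sum_i\min\Big(1,\big(2-\eta^{-1}\operatorname{dist}(z,K_i)\big)_+\Big)\,(q_i(z)-z).$$
Then $p$ is $C$-Lipschitz, $|p-\mathrm{id}|\le6\eta$, and $p=\mathrm{id}$ outside $K^{2\eta}$. It maps the open set $N=\{\operatorname{dist}(\cdot,K)<\eta\}$ into $G=\bigcup_i\Gamma_i\cap K_i^{4\eta}$.

The sets $G$ have finite measure, and they decrease to $K$ with $\eta$. So we can choose $\eta$ so small that $6\eta(1+\operatorname{Lip}(w_1))\le\beta$ and
$$\mathcal H^d(G\setminus K)\le\varepsilon.\tag{7.4}$$

**Step 3. A sliding deformation of $E_k$.** For $w\in\mathbb R^n$, set $S(w)=\min\big(1,(|w|/\tau-1)_+\big)\,w$. This map is $3$-Lipschitz and satisfies $|S(w)-w|\le\tau$. It vanishes for $|w|\le\tau$, and it is the identity for $|w|\ge2\tau$.

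With $p_t=\mathrm{id}+t(p-\mathrm{id})$, define, for $z\in E_k\cap H^a$,
$$u_t(z)=p_t(z)+S\big(w_t(p_t(z))\big),\qquad\sigma_t(z)=\min\big(\bar\sigma(u_t(z)),\,|u_t(z)-z|\big),$$
$$g_t(z)=\Pi(u_t(z),\sigma_t(z)).$$
On the rest of $E_k$, set $g_t(z)=z$. Notice that $g_0=\mathrm{id}$.

For $k$ large, each $z\in E_k\cap H^a$ lies within $\beta$ of a point $z'\in E$. If $z\in L_j$ for a given $j$, we can even take $z'\in E\cap L_j$. Both facts follow by compactness, since $L_j$ is closed in $U$. Then $|p_t(z)-z'|\le2\beta$, and hence
$$|w_t(p_t(z))-w_t(z')|\le\tau,\qquad|u_t(z)-\varphi_t(z')|\le4\tau.\tag{7.5}$$

If $z\notin H^\tau$, then $p_t(z)=z$ and $w_t(z')=0$. By (7.5), $u_t(z)=z$, and so $g_t(z)=z$.

If $z\in H^\tau$, then $\varphi_t(z')\in H^{2\tau}$. So $u_t(z)\in H^{6\tau}$ and $g_t(z)\in H^{10\Lambda\tau}$. Suppose in addition that $z\in L_j$. Then $\varphi_t(z')\in L_j$, so $\operatorname{dist}(u_t(z),L_j)$ is at most $4\tau$. It is also at most $|u_t(z)-z|$. Hence it is at most $\sigma_t(z)$, and $g_t(z)\in L_j$ by (2.2).

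Thus $\{g_t\}$ is a sliding deformation of $E_k$ in $\overline B(x_0,r_0+10\Lambda\tau)$. The map $g=g_1$ is $C_f$-Lipschitz on $E_k\cap H^a$. With $W_k=\{z\in E_k\,;\,g(z)\ne z\}$, we get
$$\mathcal H^d(W_k)\le M\,\mathcal H^d(g(W_k))+h(r_0+10\Lambda\varepsilon)^d.\tag{7.6}$$

**Step 4. The estimates.** The set $X=\{z\in H^a\,;\,|w_1(z)|\ge\tau\}$ is compact, it contains $K^{2\eta}$, and $X\cap E\subset W$. For $z\in H^a\setminus X$ we have $u_1(z)=z$. So $W_k\subset E_k\cap X$. By (6.3) and (7.3),
$$\limsup_{k\to+\infty}\mathcal H^d(g(W_k\setminus N))\le C_f\,\mu(X\setminus N)\le C_f\,\mathcal H^d(W\setminus K)\le C_f\varepsilon.\tag{7.7}$$

For $z\in E_k\cap N$ we have $|w_1(p(z))|\ge19\Lambda\tau$. Hence $u_1(z)=f(p(z))$ and $|u_1(z)-z|\ge18\Lambda\tau$. It follows that $g(z)=R(f(p(z)))$ and that $g(z)\ne z$. The first fact, with (7.2) and (7.4), yields
$$\mathcal H^d(g(E_k\cap N))\le\mathcal H^d(R(f(G)))\le\mathcal H^d(f(W))+C_f\varepsilon.\tag{7.8}$$
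The second fact, with (7.3) and Lemma 6.4, yields
$$\mathcal H^d(W)-2\varepsilon\le\mathcal H^d(K)\le\mu(N)\le\liminf_{k\to+\infty}\mathcal H^d(W_k).\tag{7.9}$$

By (7.6)–(7.9),
$$\mathcal H^d(W)\le M\,\mathcal H^d(f(W))+h(r_0+10\Lambda\varepsilon)^d+C_f\varepsilon.$$
We let $\varepsilon$ tend to $0$ and get (1.2). This completes the proof of Theorem 6.1. $\square$

**Remark 7.10.** In this section, (1.3) was used only through the results of Section 6. So if the sets $E_k$ of Theorem 6.1 also lie in a second class $GSAQ(U,M',\delta',h')$, with arbitrary constants, then so does $E$. In particular, Parts 1 and 2 of [D3, Theorem 21.3], on limits of almost minimal sets, hold without the condition [D3, (10.7)].

# PART IV: TWO COUNTEREXAMPLES

## 8. Thin tubes and the range of $h$

In this section $U=\mathbb R^n$, there is no boundary piece, and the constants depend only on $n$.

**Proposition 8.1.** *If $h\ge CM^{1-d}$, there is a coral set $T\in GSAQ(\mathbb R^n,M,+\infty,h)$, with $0\in T$, such that $r^{-d}\mathcal H^d(T\cap B(0,r))\to0$ as $r\to+\infty$. The sets $T/k$ lie in the same class and converge to a nonempty set of measure zero.*

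So (4.3), (5.2) and Theorem 6.1 all fail in this range.

*Proof.* If $h\ge\omega_d$, a flat $d$-disk satisfies (1.2) trivially, and it has the other properties. This settles the case $d=1$ and the case of bounded $M$.

Let $d\ge2$. Up to a translation, we take
$$T=S^{d-1}\times\mathbb R\times\{0\}\subset\mathbb R^d\times\mathbb R\times\mathbb R^{n-d-1}.$$
Then $\mathcal H^d(T\cap\overline B(x,r))\le C\max(1,r)$, and $T/k$ tends to a line. We claim that every deformation of $T$ in a ball of radius $r$ satisfies
$$\mathcal H^d(W)\le C_1\max(1,r)\,\mathcal H^d(G),\qquad G=\varphi_1(W).\tag{8.2}$$

This is clear if $\mathcal H^d(G)\ge\frac12\omega_d2^{-d}$, so assume the opposite. Let $q$ be the projection onto the factor $\mathbb R^d$. For $a\in\mathbb R^d$ with $|a|<1/2$, define $R_a:\{q\ne a\}\to T$ by $R_a(y,t,z)=(y',t,0)$, where $y'$ is the point of $S^{d-1}$ on the ray from $a$ through $y$.

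The map $R_a$ fixes $T$. Its Jacobian along any $d$-plane is at most $C|y-a|^{1-d}$, and the integral of this function over $|a|<1/2$ is bounded independently of $y$. The set $G$ is rectifiable, and $q(G)$ covers at most half of the ball $\{|a|<1/2\}$. By the area formula and Fubini's theorem, there is $a\notin q(G)$ such that $\mathcal H^d(R_a(G))\le C\mathcal H^d(G)$.

The map $R_a\circ\varphi_1:T\to T$ is continuous, and it is the identity outside the bounded set $W$. Since $T$ is a connected oriented manifold, this map has degree $1$, and it is onto. Hence $W\subset R_a(G)$, and (8.2) follows.

Now let $M\ge C_1$. For $r\le M/C_1$, (8.2) gives (1.2), even with $h=0$. For $r>M/C_1$, we have $\mathcal H^d(W)\le Cr\le CM^{1-d}r^d\le hr^d$. $\square$

The proof also shows that $T\in GSAQ(\mathbb R^n,M,M/C_1,0)$. At the scale $r=M/(2C_1)$, its measure in balls is at most $CM^{1-d}r^d$. So the order of (4.3) is optimal, even for $h=0$.

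## 9. A sliding Plateau problem with no solution

**Theorem 9.1.** *For some $n$, there are a $5$-dimensional Lipschitz graph $\Omega\subset\mathbb R^n$, the boundary $\Gamma\subset\Omega$ of a square, and a bilipschitz image $E_0\subset\Omega$ of a square, bounded by $\Gamma$, with the following properties. The pieces $L_0=\Omega$ and $L_1=\Gamma$ satisfy the Lipschitz assumption of [D3] in a neighborhood $U$ of $E_0$. The infimum of $\mathcal H^2(\varphi_1(E_0))$ over all sliding deformations of $E_0$ is positive, and it is not attained. This remains true if $\varphi_1$ is only required to be continuous, or if the deformations may leave $U$.*

The mechanism is $2$-adic divisibility, as in the classical examples where Čech homology with integer coefficients fails to be exact [ES]. We build a complex $X$ in which $\Gamma$ is not contractible, but becomes so after an arbitrarily small disk is added. Then we make area expensive outside $X$.

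**Step 1. The complex.** Let $\|\cdot\|$ be the sup norm on $\mathbb R^5$. For $i\in\mathbb Z$, set $A_i=\{2^{-i-1}\le\|x\|\le2^{-i}\}$. Let $\Sigma=\{1\}\times[0,\frac12]^2\times\{0\}^2$, and set $\gamma_i=2^{-i}\partial\Sigma$.

The shells $A_i$ are simply connected and of dimension $5$. By general position [RS, Chapter 5], we can find two piecewise linearly embedded polyhedra as follows.

- $D\subset A_{-1}$ is a disk whose boundary is wrapped three times around $\gamma_0$, with $D\setminus\gamma_0\subset\operatorname{int}A_{-1}$.
- $T_0\subset A_0$ is a Möbius band with core circle $\gamma_0$ and boundary $\gamma_1$, with $T_0\setminus(\gamma_0\cup\gamma_1)\subset\operatorname{int}A_0$.

Set $T_i=2^{-i}T_0$, and
$$X=D\cup\bigcup_{i\ge0}T_i\cup\{0\}.$$
This set is compact, and $0<\mathcal H^2(X)<+\infty$. The set $D\setminus\gamma_0$ is an open disk, and each $T_i\setminus(\gamma_i\cup\gamma_{i+1})$ is an open annulus. We arrange the orientations so that, as integral chains,
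$$\partial D=3\gamma_0,\qquad\partial T_i=2\gamma_i-\gamma_{i+1}.\tag{9.2}$$

Triangulate $A_0$ so that $T_0$ and $\frac12D$ are subcomplexes, and so that its two boundary components carry homothetic triangulations. By dilation we get a triangulation $\mathcal K$ of $\mathbb R^5\setminus\{0\}$. Its simplices have finitely many shapes, and its $2$-skeleton $\mathcal K^2$ contains $X\setminus\{0\}$. The constants $C_0$ and $C_1$ below depend only on $X$ and $\mathcal K$.

**Step 2. The graph.** Take a Whitney decomposition of $\mathbb R^5\setminus X$. Split it into families $\mathcal W_1,\dots,\mathcal W_m$, so that within each family the cubes $\frac98Q$ are disjoint. Let $x_Q$ be the center of $Q$. Let $\chi_Q$ be a cut-off function equal to $1$ on $Q$, supported in $\frac98Q$, and with Lipschitz constant at most $C/\operatorname{diam}Q$. Set
$$v_l(x)=\sum_{Q\in\mathcal W_l}\chi_Q(x)(x-x_Q),\qquad v=(v_1,\dots,v_m).$$
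Then $v$ is Lipschitz and vanishes on $X$. Also, $|v(x)-v(y)|\ge|x-y|$ when $x$ and $y$ lie in the same Whitney cube.

For a large constant $K$, set $\Phi(x)=(x,Kv(x))\in\mathbb R^n$, where $n=5+5m$. The map $\Phi$ is an isometry on $X$, and for every Borel set $F\subset\mathbb R^5$,
$$\mathcal H^2(\Phi(F))\ge\mathcal H^2(F\cap X)+K^2\mathcal H^2(F\setminus X).\tag{9.3}$$

We take $\Omega=\Phi(\mathbb R^5)$, $\Gamma=\Phi(\gamma_0)$ and $E_0=\Phi(\Sigma)$. The bilipschitz map $\Psi(x,y)=\frac18(x,y-Kv(x))$ sends $\Omega$ to $\mathbb R^5\times\{0\}$, and $\Gamma$ to a union of dyadic edges. So the Lipschitz assumption holds in $U=\Psi^{-1}(B(0,1))$.

**Step 3. The infimum is at most $\mathcal H^2(X)$.** For $j\ge1$, set
$$X_j=D\cup T_0\cup\dots\cup T_{j-1}\cup2^{-j}\Sigma.$$
In the fundamental group of $X_j$ we have $\gamma_0^3=1$ and $\gamma_0^{2^j}=1$. Hence $\gamma_0=1$, and there is a piecewise linear map $f_j:\Sigma\to X_j$ which is the identity on $\gamma_0$.

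The maps $\varphi_t(\Phi(x))=\Phi\big((1-t)x+tf_j(x)\big)$ form a sliding deformation of $E_0$. It stays in $\Phi(\{\|x\|\le2\})\subset U$. Moreover $\mathcal H^2(\varphi_1(E_0))\le\mathcal H^2(X)+\operatorname{Lip}(\Phi)^24^{-j}$.

**Step 4. Every competitor has measure larger than $\mathcal H^2(X)$.** A competitor, even a merely continuous one, has the form $\Phi(F)$ with $F=f(\Sigma)$. Here $f:\Sigma\to\mathbb R^5$ is continuous, and it maps $\gamma_0$ to itself with degree $1$. We may assume that $\mathcal H^2(F)<+\infty$. Set $G=F\setminus X$.

We run the construction of Lemma 3.6 in all the simplices of $\mathcal K$ of dimension greater than $2$, choosing the centers so as to control the measure of the image of $G$. This gives a map $\phi:\mathbb R^5\to\mathbb R^5$ that preserves each simplex and fixes $\mathcal K^2\cup\{0\}$. It is continuous, also at $0$, because it preserves the shells. It satisfies
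$$\phi(F)\subset\mathcal K^2\cup\{0\},\qquad\phi(F)\subset(F\cap X)\cup\phi(G),\qquad\mathcal H^2(\phi(G))\le C_0\mathcal H^2(G).\tag{9.4}$$

For each oriented $2$-simplex $\sigma$ of $\mathcal K$, let $n_\sigma\in\mathbb Z$ be the degree of $\phi\circ f$ over the interior of $\sigma$. If $n_\sigma\ne0$, then $\sigma\subset\phi(F)$. The locally finite chain $S=\sum n_\sigma\sigma$ satisfies
$$\partial S=\gamma_0\quad\text{in }\mathbb R^5\setminus\{0\}.\tag{9.5}$$
To see this, let $i\ge1$ and $Q_i=\{\|x\|\le2^{-i}\}$. The chain $\sum_{\sigma\not\subset Q_i}n_\sigma\sigma$ is the cellular cycle that represents $\phi\circ f$ in $H_2(\mathcal K^2\cup Q_i,\gamma_0\cup Q_i)$. Its boundary is $\gamma_0$ modulo $Q_i$, because $\phi\circ f=f$ on $\gamma_0$.

Let $j$ be the smallest integer such that $A_j$ contains a $2$-simplex $\sigma_0\not\subset X$ with $n_{\sigma_0}\ne0$. Set $j=+\infty$ if there is none. Since $\phi(F)$ is bounded, $j>-\infty$.

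Suppose that $j\ge1$. Then $S$ is carried by $X$ in each shell $A_i$ with $i<j$. We apply (9.5) to the edges inside these shells. This shows that $S=kD$ in $A_{-1}$, and $S=n_iT_i$ in $A_i$ for $0\le i<j$, where $k$ and the $n_i$ are integers. Next we apply (9.5) to the edges of the $\gamma_i$. By (9.2),
$$3k+2n_0=1,\qquad n_{i-1}=2n_i\quad\text{for }1\le i<j.\tag{9.6}$$
The first relation forces $k\ne0$ and $n_0\ne0$. The second shows that $n_0=2^in_i$ for all $i<j$. Hence $j$ is finite and all these coefficients are nonzero, so that $\phi(F)\supset D\cup T_0\cup\dots\cup T_{j-1}$.

Thus $j$ is finite in all cases, and $\mathcal H^2(X\setminus\phi(F))\le C_14^{-j}$. This inequality is trivial when $j\le0$. On the other hand, $\sigma_0\setminus X$ is contained in $\phi(G)$, and its measure is at least $4^{-j}/C_1$. By (9.4),
$$0<4^{-j}\le C_0C_1\mathcal H^2(G),\qquad\mathcal H^2(X)\le\mathcal H^2(F\cap X)+C_0(1+C_1^2)\,\mathcal H^2(G).$$

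We choose $K$ such that $K^2>C_0(1+C_1^2)$. Since $0<\mathcal H^2(G)<+\infty$, (9.3) gives $\mathcal H^2(\Phi(F))>\mathcal H^2(X)$. With Step 3, this shows that the infimum is $\mathcal H^2(X)$ and is not attained. $\square$

## 10. What remains open

Theorem 9.1 uses a domain that is only Lipschitz, in a space of large dimension. It does not decide the question raised at the beginning of [D3], where $\Gamma$ is a smooth curve and $\Omega=\mathbb R^n$. It does show that a positive answer has to use more than the Lipschitz structure of the boundary.

The power of $M$ is optimal in (1.3) and (4.3), but we make no such claim for (4.2). Remark 2.4 shows that some joint condition on the pieces is needed, but we have not shown that the retraction assumption is the weakest one that works. Finally, Theorem 6.1 concerns sequences of quasiminimal sets for $\mathcal H^d$. We have not treated the more general quasiminimizing sequences and integrands of [L1].
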